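# The Loewy length of 0-Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Loewy length of the 0-Hecke algebra, over any field, for every Weyl group without a component of type $E_8$. It is one more than the largest difference between the degree and the valuation of a generic degree. This quantity is an upper bound for every finite Coxeter group. We also determine the Loewy length of the 0-Schur algebra $S_0(n,r)$ for $r<\binom n2$, and that of the indecomposable projective 0-Hecke modules indexed by compositions with distinct parts.

## 1. Introduction

Let $(W,S)$ be a finite Coxeter system with longest element $w_0$, put $N=\ell(w_0)$, and let $\Bbbk$ be any field. The 0-Hecke algebra $H=H_0(W)$ is the $\Bbbk$-algebra generated by idempotents $\pi_s$, $s\in S$, subject to the braid relations. Let $R$ be its radical. The *Loewy length* $\operatorname{LL}(M)$ of a module $M$ is the least $k$ with $R^kM=0$.

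**Previous results.** Norton [No] described $R$ and the simple and projective modules. Duchamp, Hivert and Thibon [DHT] in type $A$, and Fayers [Fa] in general, found the quiver, that is, the layer $R/R^2$. The closely related 0-Schur algebras were studied in [DY, JS], and Jensen, Su and Yang [JSY] classified their indecomposable projective modules.

Much less is known about higher powers of $R$. Denton, Hivert, Schilling and Thiéry [DHST, §3] posed the problem of describing the radical filtration. They treated dihedral groups and tabulated computer calculations for small groups. The length filtration gives the elementary bound $\operatorname{LL}(H)\le N+1$. To my knowledge, the Loewy length of $H$ was not known in any of the families $A$, $B$, $D$.

**New results.** For $\chi\in\operatorname{Irr}W$, let $D_\chi(q)$ be its generic degree, normalised so that $D_1=1$ and $D_{\rm sgn}=q^N$. Let $a_\chi$ and $A_\chi$ be the lowest and highest exponents of $q$ in this polynomial. Put
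$$d_\chi=A_\chi-a_\chi,\qquad d(W)=\max_\chi d_\chi .$$

**Theorem A.** *For every finite Coxeter group and every field,*
$$\operatorname{LL}(H_0(W))\le 1+d(W).$$
*Equality holds if $W$ has no component of type $E_8$, $H_3$ or $H_4$.*

To make this explicit, let $c_A(r)$, $c_B(r)$, $c_D(r)$ be the sums of the first $r$ terms of the respective sequences
$$0,1,1,2,2,2,3,\dots;\qquad 1,1,3,3,3,3,5,\dots;\qquad 0,2,2,2,4,4,4,4,4,6,\dots$$
In each sequence, a value $j$ that occurs does so $j+1$ times. The Loewy lengths are as follows.

| $\mathfrak S_r$ | $B_r$ | $D_r$ | $I_2(m)$ | $F_4$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|
| $1+\binom r2-c_A(r)$ | $1+r^2-c_B(r)$ | $1+r(r-1)-c_D(r)$ | $m-1$ | $17$ | $23$ | $42$ |

In particular, if $k$ is the largest integer with $\binom{k+1}2\le r$, then
$$\operatorname{LL}(H_0(\mathfrak S_r))=1+\binom r2-kr+\binom{k+2}3=\frac{r^2}2-\frac{2\sqrt2}{3}r^{3/2}+O(r).$$
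This sequence begins $1,1,2,3,5,8,11,15,20,26$.

For a partition $\lambda$ of $r$, put $\nu(\lambda)=\sum_i(i-1)\lambda_i$ and
$$d(\lambda)=\binom r2-\nu(\lambda)-\nu(\lambda')=\sum_{i<j}\lambda_j(\lambda_i-1).$$
For a composition $\alpha$ of $r$, let $K(\alpha)\subseteq S$ generate the Young subgroup $\mathfrak S_\alpha$. Let $P_\alpha$ be the projective cover of the simple module on which $\pi_s$ acts by $0$ for $s\in K(\alpha)$ and by $1$ otherwise.

**Theorem B.** *If $\alpha$ has distinct parts and decreasing rearrangement $\mu$, then $\operatorname{LL}(P_\alpha)=1+d(\mu)$.*

Let $d_n(r)$ be the maximum of $d(\lambda)$ over partitions of $r$ with at most $n$ parts.

**Theorem C.** *For all $n\ge3$ and $r\ge1$,*
$$1+d_{n-2}(r)\le\operatorname{LL}(S_0(n,r))\le1+d_n(r).$$
*If $r<\binom n2$, then $\operatorname{LL}(S_0(n,r))=1+\binom r2-c_A(r)$. If $r\ge\binom{n+2}2$, the Loewy length is strictly smaller than this.*

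For $E_8$ we prove only $84\le\operatorname{LL}(H)\le89$, and we do not determine the value for $H_4$. For $H_3$ our bound is $10$, whereas the computation in [DHST, Table 1] gives $9$. We do not determine the individual radical layers.

The upper bound is analytic. For real $q>0$ the Hecke algebra is a $C^*$-algebra, in which commutators of generators have norm $O(\sqrt q)$. We compare this decay with the poles of a Frobenius form as $q\to0$. The lower bounds come from explicit plays of Mozes' numbers game.

## 2. Preliminaries

The algebra $H$ has a basis $\pi_w$, $w\in W$, and its simple modules are one-dimensional [No]. Hence $R$ contains the commutators $[\pi_s,\pi_t]$. The quotient by the ideal they generate is commutative and generated by idempotents, so it is semisimple. Thus
$$R\text{ is generated as an ideal by the }[\pi_s,\pi_t].\tag{1}$$
It follows that $\operatorname{LL}(H_0(W))-1$ is additive under direct products. So is $d(W)$, since generic degrees multiply. The equality in Theorem A therefore reduces to irreducible $W$.

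Put $\bar\pi_s=1-\pi_s$. For $K\subseteq S$, let $w_K$ be the longest element of $W_K$, and put
$$\bar\pi_K=\sum_{w\in W_K}(-1)^{\ell(w)}\pi_w.$$
This idempotent is the product of the $\bar\pi_s$ along a reduced word for $w_K$, and $\pi_s\bar\pi_K=0$ for $s\in K$.

We describe the projective module $H\bar\pi_K$ using the numbers game [BB, §4.3]. Let $W$ act as a reflection group on a Euclidean space, with simple roots $\alpha_s$ of equal length. A vector $p$ has coordinates $p_s=\langle p,\alpha_s\rangle$. When $p_s>0$, *firing* the node $s$ replaces $p$ by $sp$. This negates $p_s$ and adds $2\cos(\pi/m_{st})p_s$ to each other $p_t$.

Let $\omega$ be dominant, with $K=\{s:\omega_s=0\}$. Then $M(\omega)=H\bar\pi_K$ has the basis $m_{u\omega}=\pi_u\bar\pi_K$, where $u$ runs over the shortest representatives of $W/W_K$. For $p=u\omega$,
$$\pi_sm_p=\begin{cases}m_{sp}&p_s>0,\\0&p_s=0,\\m_p&p_s<0.\end{cases}\tag{2}$$
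Indeed, in the first case $su>u$ is another shortest representative, in the second $su=ut$ with $t\in K$, and in the third $su<u$.

Order $W\omega$ by the Bruhat order on these representatives. Firing increases $p$, and $w_0\omega$ is the largest element. If $p\le p'$, then $p-p'$ is a nonnegative combination of simple roots. The lifting property [BB, Proposition 2.2.7] gives
$$p\le p',\quad \pi_xm_p=m_y,\quad\pi_xm_{p'}=m_{y'}\quad\Longrightarrow\quad y\le y'.\tag{3}$$

## 3. The upper bound

Let $\mathcal H$ be the Hecke algebra over $\mathbb Z[q]$, with $(T_s-q)(T_s+1)=0$. It specialises to $H$ under $q\mapsto0$, $T_s\mapsto-\pi_s$. For real $q>0$, let $\mathcal H_q$ be its complex specialisation. This is semisimple, with irreducible characters $\chi_q$ indexed by $\chi\in\operatorname{Irr}W$.

Let $\tau$ be the coefficient of $T_1$, so that $\tau(T_uT_w)=q^{\ell(w)}\delta_{u^{-1},w}$. We use four standard facts; see [GP, Chapters 8 and 9], and [Lu, Chapter 5] for Weyl groups.

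* **(F1)** $\tau=P(q)^{-1}\sum_\chi D_\chi(q)\chi_q$, where $P(q)=\sum_wq^{\ell(w)}$.
* **(F2)** $T_{w_0}^2$ acts in the representation $\chi_q$ by the scalar $q^{2N-a_\chi-A_\chi}$.
* **(F3)** $A_\chi=N-a_{\chi\otimes\rm sgn}$.
* **(F4)** In type $I_2(m)$ the irreducible representations have dimension at most two. In those of dimension two, each generator has eigenvalues $q,-1$, and $\operatorname{tr}(T_sT_t)=2q\cos(2\pi j/m)$ for some integer $j$.

**Proposition 1.** *Let $K\subseteq S$. If $k>d_\chi$ for every constituent $\chi$ of $\operatorname{Ind}_{W_K}^W1$, then $R^k\bar\pi_K=0$.*

*Proof.* By (1), the left ideal $R^k\bar\pi_K$ is spanned by the specialisations of elements
$$h=T_{u_0}c_1T_{u_1}\cdots c_kT_{u_k}x_K\in\mathcal H,\qquad x_K=\sum_{w\in W_K}T_w,$$
where each $c_i$ is a commutator $[T_s,T_t]$. Fix such an $h$, and let $f(q)\in\mathbb Z[q]$ be its coefficient of $T_{w_0}$. We first show that $f(0)=0$.

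Let $0<q<1$. Give $\mathcal H_q$ the antilinear anti-involution $T_w^*=T_{w^{-1}}$ and the positive definite inner product $\tau(y^*x)$. The left regular representation makes $\mathcal H_q$ a $C^*$-algebra. Each $T_s$ is self-adjoint of norm $1$, and $E_s=(1+T_s)/(1+q)$ is an orthogonal projection.

The norm of $[E_s,E_t]$ can be computed in the irreducible $*$-representations of the subalgebra generated by $T_s,T_t$. The commutator vanishes in dimension one. In dimension two, both projections have rank one, and (F4) gives
$$\|E_sE_t\|^2=\operatorname{tr}(E_sE_t)=\frac{4q\cos^2(\pi j/m_{st})}{(1+q)^2}\le4q.$$
Hence $\|[T_s,T_t]\|=O(q^{1/2})$, and so $\|h\|=O(q^{k/2})$ as $q\to0$.

Since $T_{w_0}$ is self-adjoint, (F2) shows that its norm in $\chi_q$ is $q^{N-(a_\chi+A_\chi)/2}$. Also, $x_K$ acts as zero in $\chi_q$ unless $\chi$ occurs in $\operatorname{Ind}_{W_K}^W1$. Summing (F1) over these constituents, we get
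$$f(q)=q^{-N}\tau(hT_{w_0})=\sum_\chi O\!\left(q^{-N}\,q^{a_\chi}\,q^{k/2}\,q^{N-(a_\chi+A_\chi)/2}\right)=\sum_\chi O\!\left(q^{(k-d_\chi)/2}\right).$$
Therefore the integer $f(0)$ is zero. So, over any field, the coefficient of $\pi_{w_0}$ vanishes on all of $R^k\bar\pi_K$.

Suppose this left ideal contains $y\ne0$. Choose $w$ of maximal length such that $\pi_w$ occurs in $y$. The coefficient of $\pi_{w_0}$ in $\pi_{w_0w^{-1}}y$ equals the coefficient of $\pi_w$ in $y$, which is nonzero. This is a contradiction. ∎

Taking $K=\varnothing$ proves the inequality in Theorem A.

## 4. Two tools for lower bounds

For $p\in W\omega$, let the *depth* $\operatorname{dp}(p)$ be the largest $k$ with $m_p\in R^kM(\omega)=R^km_\omega$. Then $\operatorname{LL}(H)\ge\operatorname{LL}(M(\omega))\ge1+\operatorname{dp}(p)$. Put
$$\delta(W,W_K)=\operatorname{dp}(w_0\omega),$$
where $W_K$ is the stabiliser of $\omega$.

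The first tool uses the elementary moves familiar from the work of Howlett [Ho] and Deodhar [De] on parabolic subgroups.

**Lemma 2 (moves).** *Suppose that $p_s\ge0$ for all $s\in L\subseteq S$, and put $K=\{s\in L:p_s=0\}$. Then*
$$\operatorname{dp}(w_Lp)\ge\operatorname{dp}(p)+\delta(W_L,W_K).$$

*Proof.* By (2), $H_0(W_L)m_p\cong H_0(W_L)\bar\pi_K$, with $m_p$ and $m_{w_Lp}$ corresponding to the lowest and highest basis vectors. By (1), the radical of $H_0(W_L)$ lies in $R$. Hence $m_{w_Lp}\in R^{\delta(W_L,W_K)}m_p$. ∎

We call $p\mapsto w_Lp$ a *move*, and say that it *gains* $g$ if $\delta(W_L,W_K)\ge g$.

For the second tool, suppose that $p^+$ is obtained from $p$ by a nonempty sequence of firings at nodes in a set $X$. Call $p\to p^+$ a *step*, with *witness* $s$, if
$$p_s<0,\qquad\text{and}\qquad p'_s\ge0\ \text{ for all }p'\in W_Xp\text{ with }p'>p.$$
All but one of our steps will be *simple*. This means that $X$ is a set of neighbours of $s$ with positive coordinates, that firing any one of them makes the $s$-coordinate nonnegative, and that each is fired once. The nodes of $X$ then commute, because the Coxeter graph is a forest, so the displayed condition holds.

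Let $U_p$ be the span of the $m_{p'}$ with $p'>p$. It is a submodule, and (2) gives
$$\bar\pi_s(m_p+U_p)\subseteq m_p+U_p\qquad\text{if }p_s\ge0.\tag{4}$$

**Lemma 3 (steps).** *For each step $p\to p^+$ there is $\rho\in R$ with $\rho(m_p+U_p)\subseteq m_{p^+}+U_{p^+}$. Consequently, a sequence of $k$ steps ending at $w_0\omega$ shows that $\operatorname{dp}(w_0\omega)\ge k$.*

*Proof.* Let $x\in W_X$ be the product of the firings, so that $\pi_xm_p=m_{p^+}$. Put $\rho=\bar\pi_s\pi_x\pi_s$. This lies in $R$, since $H/R$ is commutative and $\bar\pi_s\pi_s=0$.

We have $\pi_sm_p=m_p$. The space $\pi_sU_p$ is spanned by vectors $m_{p'}$ with $p'>p$ and $p'_s<0$. For these, $p'\notin W_Xp$. By (3), $\pi_xm_{p'}$ is either zero or $m_y$ with $y\ge p^+$. Since $y\in W_Xp'$, we have $y\ne p^+$. Thus $\pi_x\pi_s(m_p+U_p)\subseteq m_{p^+}+U_{p^+}$. Now apply (4), using $p^+_s\ge0$.

The last assertion follows because $U_{w_0\omega}=0$. ∎

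## 5. The classical types

### Three basic cases

**Lemma 4.**

1. *If $1\le b\le c$, then $\delta(\mathfrak S_{b+c},\mathfrak S_b\times\mathfrak S_c)\ge b(c-1)$, for either order of the two factors. The positions used in the proof have at most three negative nodes.*
2. *$\delta(B_m,\mathfrak S_m)\ge\lfloor m^2/2\rfloor$ for $m\ge1$.*
3. *$\delta(D_m,\mathfrak S_m)\ge\lfloor(m-1)^2/2\rfloor$ for $m\ge2$.*

*Proof.* Use the usual actions by permutations and signed permutations, and write vectors with entries $\pm1$ as words in $+$ and $-$. Firing a node between two entries changes ${+}{-}$ to ${-}{+}$. Such a node is negative exactly when the entries read ${-}{+}$. In type $B$, the last node has the sign of the last entry, and firing it changes a final $+$ to $-$.

The following are simple steps. The witness is underlined, and a bar marks the end of a word in type $B$.
$$\begin{array}{lll}
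\text{(a)}\ \ {+}\underline{{-}{+}}\to{-}{+}{+}\quad&\text{(b)}\ \ \underline{{-}{+}}{-}\to{-}{-}{+}\quad&\text{(c)}\ \ {+}\underline{{-}{+}}{-}\to{-}{+}{-}{+}\\[3pt]
\text{(a′)}\ \ {+}\underline{-}\,|\to{-}{+}\,|&\text{(b′)}\ \ \underline{{-}{+}}\,|\to{-}{-}\,|&\text{(c′)}\ \ {+}\underline{{-}{+}}\,|\to{-}{+}{-}\,|
\end{array}$$
Steps (c) and (c′) consist of two firings, and the others of one.

(1) The two orders are exchanged by the diagram automorphism, and the case $c=1$ is trivial. So let $c\ge2$ and $\omega=(+)^b(-)^c$. For $0\le a<b$, put
$$y_a=(+)^a\,{-}{+}\,(-)^{c-1}(+)^{b-1-a}.$$
One firing takes $\omega$ to $y_{b-1}$. For $a\ge1$, apply (c) to $y_a$, and then move the second of the two displaced plus signs to the right by $c-2$ steps (b). This reaches $y_{a-1}$ in $c-1$ steps. Finally, $c-1$ steps (b) take $y_0$ to $w_0\omega$. There are $b(c-1)$ steps in all, and no word contains ${-}{+}$ more than three times.

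(2) Start at $\omega=(+)^m$ and fire once, reaching $(+)^{m-1}{-}$.

Suppose the word is $(+)^a$, with $a\ge1$, followed by an alternating word beginning with $-$. Move every minus sign one place to the left, working from left to right. Use (a) for all but the last minus sign. For the last, use (a′) if the word ends in $-$, and (c′) otherwise. The result has the same form, with $a-1$ in place of $a$.

We eventually reach the alternating word of length $m$ beginning with $-$. It has $\lceil m/2\rceil$ minus signs, so (c′) has been used $\lceil m/2\rceil-1$ times.

Now move every plus sign one place to the right by (b), working from right to left, and using (b′) for a final plus sign. Repeat until the word is $(-)^m$. The total number of firings is $\ell(w_0)-\binom m2=\binom{m+1}2$. Hence the number of steps is
$$\binom{m+1}2-1-\left(\lceil m/2\rceil-1\right)=\lfloor m^2/2\rfloor.$$

(3) The orbit of $(+)^m$ consists of the words with an even number of minus signs. Exactly one of the two fork nodes has a nonzero coordinate, and its sign is that of entry $m-1$. Deleting the last entry therefore identifies this game with the one for $B_{m-1}$. The six steps above remain simple steps, so (2) gives the bound. ∎

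### Type $A$

Let $\alpha$ be a composition of $r$ with decreasing rearrangement $\mu$. Take $\omega\in\mathbb R^r$ constant on consecutive blocks of sizes $\alpha_1,\alpha_2,\dots$, with strictly decreasing values.

Interchanging two adjacent blocks, of which the left has the larger value, is a move. If their sizes are $b\le c$, in either order, it gains $b(c-1)$. Reverse the order of the blocks by interchanging each pair once. Lemma 2 gives
$$\delta(\mathfrak S_r,\mathfrak S_\alpha)\ge\sum_{i<j}\mu_j(\mu_i-1)=d(\mu).\tag{5}$$

The $q$-hook formula gives $a_\chi=\nu(\lambda)$ and $A_\chi=\binom r2-\nu(\lambda')$ for the character labelled by $\lambda$. Hence $d_\chi=d(\lambda)$, and (5) shows that the upper bound is attained. Moreover,
$$\binom r2-d(\lambda)=\sum_{(i,j)\in\lambda}(i+j-2).\tag{6}$$
Exactly $v+1$ cells of the quadrant have weight $i+j-2=v$, and a set of $r$ lightest cells is a Young diagram. So the minimum of (6) is $c_A(r)$.

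### Types $B$ and $D$

Negating a final block of $m$ equal positive entries gains $\lfloor m^2/2\rfloor$ in type $B$. In type $D$ it gains $\lfloor(m-1)^2/2\rfloor$. To see the latter, note that changing the sign of the last entry is a diagram automorphism, and so preserves depth. Up to this automorphism, the longest element of $D_m$ negates the block. (For $m=1$ we use only the automorphism.)

Let $\mu$ be a partition of $r$ with $l$ parts. Start with blocks of sizes $\mu_1,\dots,\mu_l$ and values $x_1>\dots>x_l>0$. For $i=l,l-1,\dots,1$, move block $i$ to the right end, negate it, and move it back. Every interchange is allowed, since $x_i>-x_j>-x_i$ for $j>i$.

Each pair of blocks is interchanged twice, and each block is negated once. Let $g$ be the total gain. Using $2d(\mu)=r^2-\sum\mu_i^2-2\nu(\mu)$, we find
$$\begin{aligned}
B_r:\quad N-g&=2\nu(\mu)+\sum_i\lceil\mu_i^2/2\rceil=\sum_{(i,j)\in\mu}\big(2(i-1)+2\lceil j/2\rceil-1\big),\\
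D_r:\quad N-g&=2\nu(\mu)+\sum_i\lfloor\mu_i^2/2\rfloor=\sum_{(i,j)\in\mu}\big(2(i-1)+2\lfloor j/2\rfloor\big).
\end{aligned}$$
In the first line, each odd weight $v$ occurs on $v+1$ cells of the quadrant. In the second, each even weight $v$ does. The weights weakly increase along rows and columns, so $r$ lightest cells can be chosen to form a Young diagram. Therefore
$$\operatorname{LL}(H)-1\ge N-c_B(r)\quad\text{or}\quad \operatorname{LL}(H)-1\ge N-c_D(r),\tag{7}$$
respectively.

It remains to bound $d(W)$. We use the following facts from [Lu, Chapter 4] and [GP, Chapters 5 and 6]. The invariant $a_\chi$ is constant on families, and tensoring with the sign permutes the families. Each family contains a *special* character, for which $a_\chi$ is the least degree $b_\chi$ in which $\chi$ occurs in the coinvariant algebra. In classical types, tensoring with the sign preserves special characters. By (F3), it follows that
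$$N-d(W)\ge\min_\chi\,(b_\chi+b_{\chi\otimes\rm sgn}).$$

A character labelled by a bipartition $(\xi,\eta)$ has $b_\chi=2\nu(\xi)+2\nu(\eta)+|\eta|$, where in type $D$ the pair is ordered so that $|\eta|\le|\xi|$. Tensoring with the sign transposes and interchanges the two partitions. So $b_\chi+b_{\chi\otimes\rm sgn}$ is a sum of weights over the $r$ cells of $\xi$ and $\eta$:

* In type $B$, a cell $(i,j)$ of either partition has weight $2(i+j-2)+1$.
* In type $D$, it has weight $2(i+j-2)$ in $\xi$, and $2(i+j-2)+2$ in $\eta$.

Again each odd, respectively even, weight $v$ is available $v+1$ times. Thus $N-d(W)\ge c_B(r)$, respectively $c_D(r)$. Together with (7) and Proposition 1, this proves Theorem A and the stated formulas in types $B$ and $D$.

## 6. The remaining types

The tables of $a$-invariants [GP, §6.5 and Appendix C], together with (F3), give the following values.

| $W$ | $I_2(m)$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
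|---|---|---|---|---|---|
| $N$ | $m$ | 24 | 36 | 63 | 120 |
| $\min(a_\chi+a_{\chi\otimes\rm sgn})$ | 2 | 8 | 14 | 22 | 32 |
| $d(W)$ | $m-2$ | 16 | 22 | 41 | 88 |

In this section positions are written in the coordinates $p_s$, with Bourbaki's numbering, and $\bar a$ means $-a$. In type $E$ the nodes $1,3,4,5,\dots$ form a path, and $2$ is joined to $4$.

### Type $I_2(m)$

Starting at $(1,0)$, fire the two nodes alternately $m-1$ times. Each firing after the first is a simple step, witnessed by the previously fired node. This gives depth at least $m-2$.

### Type $F_4$

In $B_3$, fire node $1$ at $(1,0,0)$. The four simple steps
$$(-1,1,0)\to(0,-1,\sqrt2)\to(0,1,-\sqrt2)\to(1,-1,0)\to(-1,0,0)$$
show that $\delta(B_3,B_2)\ge4$.

In $F_4$, start at $(1,0,0,1)$ and alternate the moves with $L=\{1,2,3\}$ and $L=\{2,3,4\}$. The middle coordinates are zero after each move. With $z=1+\sqrt2$, the pair $(p_1,p_4)$ runs through
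$$(1,1),\ (-1,z),\ (z,-z),\ (-z,1),\ (-1,-1).$$
The total gain is $16$.

### Types $E_7$ and $E_8$

We first show that $\delta(E_6,A_4\times A_1)\ge20$. Fire node $3$ at $001000$, and continue with the following twenty steps. The fired nodes are above each arrow, in order, and the witness is below.
$$\begin{aligned}
10\bar1100&\xrightarrow[3]{1,4}\bar111\bar110\xrightarrow[4]{2,5}\bar1\bar111\bar11\xrightarrow[5]{6}\bar1\bar1110\bar1\xrightarrow[2]{4}\bar102\bar11\bar1\\
&\xrightarrow[4]{3,1}\bar10\bar111\bar1\xrightarrow[6]{5}\bar10\bar12\bar10\xrightarrow[5]{4}\bar121\bar210\xrightarrow[4]{2}\bar1\bar21010\\
&\xrightarrow[1]{3}0\bar2\bar1110\xrightarrow[3]{4}0\bar10\bar120\xrightarrow[4]{5}0\bar101\bar22\xrightarrow[5]{6}0\bar1010\bar2\\
&\xrightarrow[2]{4}001\bar11\bar2\xrightarrow[4]{3,5}10\bar11\bar1\bar1\xrightarrow[3]{1}\bar1001\bar1\bar1\xrightarrow[5]{4}\bar111\bar10\bar1\\
&\xrightarrow[4]{2}\bar1\bar1100\bar1\xrightarrow[1]{3}0\bar1\bar110\bar1\xrightarrow[3]{4}000\bar11\bar1\xrightarrow[4]{5}0000\bar10.
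\end{aligned}$$
All are simple except the fifth, where $X=\{1,3\}$. There $(p_1,p_3,p_4)$ takes the following values on $W_Xp$:
$$11\bar1,\quad\bar12\bar1,\quad2\bar10,\quad\bar210,\quad1\bar21,\quad\bar1\bar11.$$
The second is $p$, and the first is $s_1p<p$. All the others have nonnegative $4$-coordinate, so this is also a step.

In $E_7$ we now make five moves, with $L$ shown above each arrow:
$$\begin{aligned}
0010001&\xrightarrow{123456}0000\bar104\xrightarrow{67}00003\bar40\xrightarrow{12345}0\bar300020\\
&\xrightarrow{134567}01\bar20000\xrightarrow{24567}00\bar1000\bar1.
\end{aligned}$$
The first gains $20$. By Lemma 4, the others gain $1,8,8,4$. The total is $41$, as required.

In $E_8$ the same moves take $00100011$ to $00\bar1000\bar18$. Continue with
$$L=8,\ 24567,\ 134567,\ 78,\ 12345,\ 6,\ 12345,\ 78,\ 134567,\ 24567.$$
These moves gain $0,4,8,1,8,0,8,1,8,4$. The total is $83$, which gives the lower bound stated in the introduction.

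### Type $E_6$

We first show that $\delta(D_5,D_3)\ge10$. Here $1,2,3$ form a path, $4$ and $5$ are joined to $3$, and $\omega=11000$. Firing $1,2,1$ gives $\bar1\bar1200$. Continue with eight simple steps:
$$\begin{aligned}
\bar1\bar1200&\xrightarrow[2]{3}\bar11\bar222\xrightarrow[3]{4}\bar110\bar22\xrightarrow[1]{2}0\bar11\bar22\xrightarrow[2]{3}00\bar1\bar13\\
&\xrightarrow[3]{5}002\bar1\bar3\xrightarrow[4]{3}02\bar21\bar1\xrightarrow[3]{2}2\bar201\bar1\xrightarrow[2]{1}\bar2001\bar1=:y_0.
\end{aligned}$$
In the standard orthonormal basis, $\omega=2e_1+e_2$ and $y_0=-2e_1-e_5$. If $y>y_0$, then $y_0-y$ is a nonnegative combination of simple roots. This forces $y=-2e_1-e_j$ with $j=4$, $3$ or $2$. These three positions are
$$y_1=\bar201\bar1\bar1,\qquad y_2=\bar21\bar100,\qquad y_3=\bar1\bar1000=w_0\omega.$$
By Lemma 3, $R^8M(\omega)$ contains a vector $v\in m_{y_0}+\operatorname{span}(m_{y_1},m_{y_2},m_{y_3})$. Formula (2) gives
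$$\pi_5\bar\pi_4v=m_{y_0}-m_{y_1},\qquad(\bar\pi_5\pi_3\pi_5)\bar\pi_4v=-m_{y_2},\qquad(\bar\pi_3\pi_2\pi_3)m_{y_2}=m_{y_3}.$$
Both bracketed elements lie in $R$, so $\operatorname{dp}(y_3)\ge10$.

In $E_6$, the moves
$$100011\xrightarrow{23456}4000\bar1\bar1\xrightarrow{1234}0\bar4003\bar1\xrightarrow{1345}\bar3\bar10002\xrightarrow{3456}\bar11\bar2000\xrightarrow{2456}\bar10\bar100\bar1$$
now gain $10+3+3+3+3=22$. This completes the proof of Theorem A. ∎

## 7. Projective modules and 0-Schur algebras

Let $W=\mathfrak S_r$ and $M_\alpha=H\bar\pi_{K(\alpha)}$, and let $\mu$ be the decreasing rearrangement of $\alpha$. By Young's rule, the constituents of $\operatorname{Ind}_{\mathfrak S_\alpha}^{\mathfrak S_r}1$ are labelled by the partitions $\lambda\trianglerighteq\mu$. Proposition 1 and (5) give
$$1+d(\mu)\le\operatorname{LL}(M_\alpha)\le1+\max_{\lambda\trianglerighteq\mu}d(\lambda).\tag{8}$$

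### Proof of Theorem B

Suppose that $\mu$ has $l$ distinct parts and that $\lambda$ strictly dominates $\mu$. Put $\epsilon_i=\lambda_i-\mu_i$ for $i\le l$. These numbers have sum zero and nonnegative partial sums, and
$$d(\mu)-d(\lambda)=\sum_i\epsilon_i(\mu_i+i)+\frac12\sum_i\epsilon_i^2.$$
The sequence $\mu_i+i$ is weakly decreasing, so the first sum is nonnegative by summation by parts. Hence $d(\lambda)<d(\mu)$. By (8), $\operatorname{LL}(M_\alpha)=1+d(\mu)$, while $\operatorname{LL}(M_\beta)\le d(\mu)$ for every proper coarsening $\beta$ of $\alpha$.

Evaluating $\bar\pi_{K(\alpha)}$ on the simple modules shows that $M_\alpha\cong\bigoplus_\beta P_\beta$, summed over all coarsenings $\beta$ of $\alpha$ (compare [No, JSY]). For $\beta\ne\alpha$, the module $P_\beta$ is a summand of $M_\beta$, so its Loewy length is at most $d(\mu)$. Therefore $\operatorname{LL}(P_\alpha)=1+d(\mu)$. ∎

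### Proof of Theorem C

Up to passing to the opposite algebra, $S_0(n,r)$ is the endomorphism algebra of $\bigoplus_\alpha M_\alpha$, where $\alpha$ runs over the compositions of $r$ into $n$ nonnegative parts [DY]. So it is a corner of a matrix algebra over $H$, and its radical is $\bigoplus_{\alpha,\beta}\bar\pi_{K(\alpha)}R\,\bar\pi_{K(\beta)}$.

Let $\mathfrak a$ be the two-sided ideal of $H$ generated by the $\bar\pi_K$ with $|S\setminus K|\le n-1$. Then
$$(\operatorname{rad}S_0(n,r))^k\ne0\iff(\mathfrak aR)^k\mathfrak a\ne0.$$
By (8), $R^k\mathfrak a=0$ for $k>d_n(r)$. This is the upper bound.

For the lower bound, let $\mu$ have $l\le n-2$ parts. The proof of (5) gives a product of elements of $H$ taking $m_\omega=\bar\pi_{K(\mu)}\in\mathfrak a$ to $m_{w_0\omega}$. Among its factors are $d(\mu)$ elements $\rho\in R$ from Lemma 3. We show that an element of $\mathfrak a$ can be applied after each $\rho$ without changing the final vector.

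Consider one interchange of adjacent blocks, starting at $p$, with node set $L$. After a step, the vector lies in $H_0(W_L)m_p$ and has the form $m_{p'}+(\text{higher terms})$. Let $K'$ consist of the nodes internal to the other blocks, together with the nodes $s\in L$ with $p'_s\ge0$.

For a node $s$ internal to another block, $\bar\pi_s$ commutes with $H_0(W_L)$ and fixes $m_p$, so it fixes our vector. For the remaining nodes of $K'$, (4) applies. Hence $\bar\pi_{K'}$ preserves the form of the vector, and the interchange still ends exactly at $m_{w_Lp}$.

By Lemma 4(1), at most three nodes of $L$ are negative. There are $l-2$ block boundaries outside $L$. Thus $|S\setminus K'|\le l+1\le n-1$, and $\bar\pi_{K'}\in\mathfrak a$. It follows that
$$0\ne m_{w_0\omega}\in(\mathfrak aR)^{d(\mu)}\mathfrak a,$$
which is the lower bound.

Finally, consider the weights in (6). There are $\binom n2$ cells of weight at most $n-2$. The only one outside the first $n-2$ rows is $(n-1,1)$, of weight $n-2$. So if $r<\binom n2$, some partition with at most $n-2$ parts maximises $d$, and the two bounds coincide. If $r\ge\binom{n+2}2$, every maximising partition contains the cell $(n+1,1)$, so $d_n(r)<d(\mathfrak S_r)$. ∎
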